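\documentclass[a4paper,12pt]{article}
\usepackage{enumerate,theorem}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[height=22.5cm,width=15cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\tilde{\mathcal{A}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}}}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Frescos with a given Bernstein polynomial:\\ Jordan types and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
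On the set of frescos with a given Bernstein polynomial, Barlet constructed a chain of strata ending with the semi-simple frescos. We determine the whole Jordan structure on this set, for every Bernstein polynomial. The factorizations into higher Bernstein polynomials which occur are exactly those given by the columns of semistandard Young tableaux. The frescos with a given tableau of shape $\mu$ form a smooth irreducible stratum of codimension $\sum(i-1)\mu_i$, invariant by changes of variable, and Jordan types specialize according to the dominance order. The strata are read on an explicit triangular matrix of polynomials, whose corner entry gives Barlet's $\beta$-invariant. Together with $(k-1)(k-2)/2$ further numbers, and up to the action of a unipotent group, this matrix classifies frescos of rank $k$. When all the roots are smaller than $1-k$, every fresco comes from an isolated hypersurface singularity, and this bound is sharp.

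\parag{AMS Classification} 32S25, 32S40, 14M15, 05E10.

\parag{Key words} Fresco, (a,b)-module, higher Bernstein polynomials, monodromy, Young tableau, Brieskorn module.

\tableofcontents

\section*{Introduction}
Consider a one-parameter degeneration given by a holomorphic function $f$, and a form $\omega$ with $d\omega=df\wedge\omega=0$. When $f$ is proper, or is a germ with an isolated singularity, the periods of $\omega/df$ on the fibres $\{f=z\}$ have expansions in the functions $z^{m-1}(\log z)^j$. Under the multiplication $a$ by $z$ and the integration $b$, these expansions generate a module which D.~Barlet calls a {\bf fresco} [B.09]. A fresco $E$ of rank $k$ has a Bernstein polynomial $B_E(x)=\prod_{j=1}^k(x+m_j)$, and we call the $m_j$ its {\bf exponents}. When two exponents differ by a non zero integer, $B_E$ does not tell whether a logarithm appears. Frescos without logarithms are called semi-simple.

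Let $\F$ be the set of isomorphism classes of frescos with given exponents. The main theorem of [B.13] (Theorem 3.2.8) gives a chain $\F=\F_1\supset\dots\supset\F_k$, invariant by changes of variable, in which $\F_k$ is the semi-simple locus. Each step is cut out by $\beta$-invariants, which are built inductively and are defined only on the preceding step. This decides whether the monodromy is semi-simple, but does not give its Jordan type. Barlet later related the semi-simple filtration to the monodromy [B.23] and attached to its steps the {\em higher Bernstein polynomials} $B^h_E$. Their product is $B_E$, their roots are simple, their degrees do not increase, and for each root $-m$ of $B_E^{h+1}$ the polynomial $B_E^h$ has a root in $-m+\mathbb N$ (see [B.24], [B.26]). Isomorphism classes were listed in rank $2$ in [B.93] and in rank $3$ in [B.11], which also constructs locally versal families in any rank.

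Our main result is Theorem \ref{main}. For exponents which are congruent modulo $\Z$ it says the following; in general there is one tableau for each class modulo $\Z$.
\begin{itemize}
\item A factorization $B^1B^2\cdots$ of $\prod(x+m_j)$ consists of the higher Bernstein polynomials of a fresco {\em if and only if} the opposites of the roots of $B^1,B^2,\dots$ are the columns of a semistandard Young tableau.
\item The frescos with a given tableau of shape $\mu$ form a smooth irreducible stratum of codimension $\sum(i-1)\mu_i$, with explicit equations, and this stratum is invariant by changes of variable.
\item The shape $\mu$ is the Jordan type of the monodromy. If the type $\mu$ occurs, the closure of its locus is the locus of the types dominated by $\mu$, and the number of its irreducible components is a Kostka number.
\end{itemize}
For instance, if $m_1<m_2<m_3<m_4$, the polynomials $B^1=(x+m_1)(x+m_4)$ and $B^2=(x+m_2)(x+m_3)$ satisfy the four conditions recalled above, but they belong to no fresco.

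Section 1 translates the sub-modules of a fresco into linear algebra. In section 2 we compute from a presentation a triangular matrix $N$, which is the nilpotent part of the monodromy. We then identify $\F$ with the set of orbits of a unipotent group on an affine space (Theorem \ref{classif}), and do the same modulo changes of variable (Theorem \ref{change}). We also extend Barlet's characterization of semi-simplicity by Jordan-H\"older sequences to the whole semi-simple filtration (Theorem \ref{JH}).

In section 3 we first give a closed formula for $\beta$ in every rank. We show that $\beta$ never extends to a polynomial function on $\F$ for $k\ge3$, which is why a matrix up to conjugation has to take its place. We then prove the main theorem, and finally that all the strata are met by actual vanishing periods when the exponents exceed $k-1$ (Theorem \ref{real}).

Several tools come from elsewhere. The reduction which produces $N$ is the classical one of Frobenius and Levelt [L.61]. Proposition \ref{fibration} is analogous to the smoothness of the residue map for opers in [F.G.06, sections 2.8--2.9]. Loci of triangular matrices indexed by tableaux go back to Spaltenstein [Sp.76], and Dranowski [D.19] treats the semistandard case. We give a direct proof that they are smooth and irreducible; for the loci of [D.19], irreducibility is stated as an expectation in [B.D.K.21, Remark 6.7]. The closure relation uses a theorem of Mirkovi\'c and Vilonen [M.V.07]. The inequality in Theorem \ref{JH} is the easy half of a theorem of Gansner [G.81]; compare [St.88].

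\section{Preliminaries.}

\subsection{Frescos and their presentations.}

We write $m\preceq m'$ when $m'-m\in\mathbb N=\{0,1,\dots\}$. The coefficient of $b^n$ in a series $S$ is denoted $[b^n]S$; it is $0$ if $n\notin\mathbb N$.

An (a,b)-module is a free $\C[[b]]$-module $E$ of finite rank with a $\C$-linear map $a$ such that $aS=Sa+b^2S'$ for $S\in\C[[b]]$. It is a left module over the $b$-adic completion $\A$ of $\C\langle a,b\rangle/(ab-ba-b^2)$. On $E[b^{-1}]$ we use the operator $\nabla:=b^{-1}a$. With $\delta:=b\,d/db$ it satisfies $\nabla S=S\nabla+\delta(S)$. The module is regular when its saturation $E^\sharp=\sum_j\nabla^jE$ is of finite type, and $B_E$ is then the minimal polynomial of $-\nabla$ on $E^\sharp/bE^\sharp$. A fresco is a regular module with one generator such that the roots of $B_E$ are negative rational numbers. A sub-module is normal when the quotient has no $b$-torsion, and a J-H.\ (Jordan-H\"older) sequence is a complete flag of normal sub-modules. We put $E_\lambda:=\A/\A(a-\lambda b)$.

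We use the following facts from [B.09] and [B.13, sections 1 and 3.1].
\begin{enumerate}[(F1)]
\item Normal sub-modules of a fresco, and the quotients by them, are frescos. For a fresco $E$ of rank $k$, $B_E$ is the characteristic polynomial of $-\nabla$ on $E^\sharp/bE^\sharp$. If a J-H.\ sequence has quotients $E_{\nu_1},\dots,E_{\nu_k}$, then $B_E=\prod(x+\rho_j)$ with $\rho_j:=\nu_j+j-k$. We call $\rho_1,\dots,\rho_k$ the exponents of the sequence.
\item Fix a total order on $\mathbb Q/\Z$. There is a unique J-H.\ sequence $(F_j(E))$, called principal, whose exponents are grouped by classes in this order and increase weakly in each class. Its quotients $E_{\lambda_j}$ define the fundamental invariants $\lambda_1,\dots,\lambda_k$.
\item Fix the fundamental invariants and put $m_j:=\lambda_j+j-k$. Let $\cP$ be the space of families $s=(s^j_n)_{1\le j\le k,\,n\ge1}$, and put $S_j:=1+\sum_ns^j_nb^n$. Then $\F=\F(\lambda_1,\dots,\lambda_k)$ is the set of classes of the modules $E(s):=\A/\A P(s)$, where
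\begin{equation}\label{P}
P(s):=(a-\lambda_1b)S_1^{-1}\cdots(a-\lambda_kb)S_k^{-1}=b^k(\nabla-m_1)S_1^{-1}\cdots(\nabla-m_k)S_k^{-1}.
\end{equation}
\end{enumerate}
From now on $k\ge2$ and the $m_j$ are fixed. A function on $\F$ is a {\em polynomial} if it is a polynomial in $s$. A subset of $\F$ is called closed, smooth, irreducible, or of codimension $c$ when its inverse image in $\cP$ is so. The subsets considered below involve only finitely many coordinates $s^j_n$, so these words have their usual meaning.

A module is semi-simple if it embeds in a direct sum of modules of rank $1$. The largest semi-simple sub-module $S_1(E)$ is normal, and the semi-simple filtration is defined by $S_h(E)/S_{h-1}(E)=S_1(E/S_{h-1}(E))$ [B.13, section 2.2]. Following [B.26], $B^h_E$ is the Bernstein polynomial of $S_h(E^\sharp)/S_{h-1}(E^\sharp)$.

\subsection{The standard simple pole modules.}

Let $H:=\C^k$, with basis $v_1,\dots,v_k$ and matrix units $e_{ij}$. Let $H^{[m]}$ be spanned by the $v_i$ with $m_i\in m+\Z$, and $H_m$ by those with $m_i\preceq m$. For $n\in\mathbb N$ let $\fu_n$ be spanned by the $e_{ij}$ with $m_j-m_i=n$. Put
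\begin{gather*}
D:=\mathrm{diag}(m_1,\dots,m_k),\qquad J:=\sum_{m_j=m_{j+1}}e_{j,j+1},\qquad R:=D+J,\\
\fu:=\bigoplus_{n\ge1}\fu_n,\qquad U:=1+\fu,\qquad \cN:=J+\fu .
\end{gather*}
The unipotent group $U$ acts by conjugation on the affine space $\cN$, whose elements are strictly upper triangular. The matrix $R$ has one Jordan block for each eigenvalue, so it has cyclic vectors.

For $X\in\fu_0\oplus\fu$ let $X(b)$ be the matrix with entries $X_{ij}b^{m_j-m_i}$. For $N\in\cN$ define the (a,b)-module
$$M_N:=\C[[b]]\otimes H,\qquad a:=b\nabla,\qquad \nabla:=\delta+D+N(b).$$
For $x=\sum x_iv_i\in H^{[m]}$ put $x\langle m\rangle:=\sum x_ib^{m-m_i}v_i\in M_N[b^{-1}]$. Then
\begin{equation}\label{eigen}
\nabla(x\langle m\rangle)=((m+N)x)\langle m\rangle,\qquad b\,x\langle m\rangle=x\langle m+1\rangle,\qquad M_N=\prod_mH_m\langle m\rangle .
\end{equation}
So $H_m\langle m\rangle$ is the generalized eigenspace of $\nabla$ on $M_N$ for the eigenvalue $m$, and $N$ is the nilpotent part of the monodromy. The {\em Jordan type} of $N$ is the family of partitions given by its Jordan blocks on the spaces $H^{[m]}$.

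Call $K\subset H$ {\em admissible} if it is $N$-stable and is the sum of the $K\cap H^{[m]}$. Put $M_K:=\prod_m(K\cap H_m)\langle m\rangle$.

\begin{lemma}\label{dict}
\begin{enumerate}[i)]
\item The morphisms $M_N\to M_{N'}$ are the maps $g(b)$, where $g\in\fu_0\oplus\fu$ and $gN=N'g$.
\item The normal sub-modules of $M_N$ are the $M_K$ with $K$ admissible. The number of eigenvalues $\rho\preceq m$ of $\nabla$ on $M_K/bM_K$, with multiplicities, is $\dim(K\cap H_m)$.
\item If $K'\subset K$ are admissible, a sub-module of finite codimension of $M_K/M_{K'}$ is semi-simple if and only if $NK\subset K'$.
\end{enumerate}
\end{lemma}

\parag{Proof} A morphism commutes with $\nabla$, so it acts on $H_m\langle m\rangle$ through an endomorphism of $H_m$. These endomorphisms are restrictions of one another because the morphism commutes with $b$. This gives i).

A normal sub-module $L$ is $b$-adically closed and stable by $\nabla$. Decomposing its image in each $M_N/b^nM_N$ under $\nabla$, we get $L=\prod K_m\langle m\rangle$ with $K_m\subset H_m$ stable by $N$. Normality means $K_m=K_{m+1}\cap H_m$. Hence $L=M_K$ with $K=\sum K_m$, and $L/bL=\bigoplus K_m/K_{m-1}$. Conversely each $M_K$ is normal. This gives ii).

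If $NK\subset K'$, take a basis $(x_l)$ of $K/K'$ with each $x_l$ in the image of some $K\cap H^{[\rho_l]}$. For $\rho_l$ small enough in its class, $M_K/M_{K'}$ lies in $\bigoplus\C[[b]]x_l\langle\rho_l\rangle\simeq\bigoplus E_{\rho_l}$. Conversely, $\nabla$ has no non trivial Jordan block on the localization of a semi-simple module, so semi-simplicity forces $NK\subset K'$ by \eqref{eigen}. \fin

\begin{lemma}\label{lattice}
Let $\varphi\in M_N$ be such that $\varphi(0)$ is cyclic for $R$, and put $E:=\A\varphi$.
\begin{enumerate}[i)]
\item We have $E=\bigoplus_{j=0}^{k-1}\C[[b]]\,b^j\nabla^j\varphi$. So $E^\sharp=M_N$, and $E$ contains $b^{k-1}M_N$ and has codimension $\binom k2$ in $M_N$. The coefficients of $b^n$ of the elements of $E\cap b^nM_N$ fill the span of $\varphi(0),R\varphi(0),\dots,R^n\varphi(0)$.
\item The normal sub-modules of $E$ are the $E_K:=E\cap M_K$, and $E_K/E_{K'}$ is semi-simple if and only if $NK\subset K'$. In particular $S_h(E)=E_{\ker N^h}$.
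\item The exponents of a J-H.\ sequence $(E_{K_j})$ are determined by
$$\dim(K_j\cap H_m)=\#\{i\le j:\rho_i\preceq m\}.$$
In particular $E$ is a fresco with class in $\F$, and $F_j(E)$ corresponds to the span of $v_1,\dots,v_j$.
\end{enumerate}
\end{lemma}

\parag{Proof} The $\nabla^j\varphi$, $j<k$, form a basis of $M_N$. The formula $a\,b^j\nabla^j\varphi=b^{j+1}(\nabla+j)\nabla^j\varphi$ shows that the direct sum in i) is stable by $a$ and is generated by $\varphi$. The rest of i) follows, and $E$ is a fresco.

As $E[b^{-1}]=M_N[b^{-1}]$, intersection with $E$ is a bijection on normal sub-modules. So ii) follows from Lemma \ref{dict}.

The saturation of $E/E_{K_j}$ is $M_N/M_{K_j}$. By (F1), applied to this quotient, the eigenvalues of $\nabla$ on $M_N/M_{K_j}$ modulo $b$ are $\rho_{j+1},\dots,\rho_k$. Those on $M_{K_j}/bM_{K_j}$ are therefore $\rho_1,\dots,\rho_j$, and Lemma \ref{dict} ii) gives iii). \fin

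The equality $S_h(E)=E_{\ker N^h}$ is the relation with the monodromy found in [B.23, section 6].

\section{The monodromy matrix of a fresco.}

\subsection{Construction.}

For $s\in\cP$ put $G_{jj}:=1$. Define $N_{ij}\in\C$ and $G_{ij}\in\C[[b]]$ for $i<j$, by induction on $j-i$, by
\begin{gather}
N_{ij}:=[b^{m_j-m_i}]\,(S_iG_{i+1,j}),\label{recN}\\
(\delta+m_i-m_j)G_{ij}=-S_iG_{i+1,j}+\sum_{i\le l<j}G_{il}N_{lj}b^{m_j-m_l},\qquad[b^{m_j-m_i}]G_{ij}=0.\label{recG}
\end{gather}
For $i<l<j$ the coefficient of $b^{m_j-m_i}$ in $G_{il}N_{lj}b^{m_j-m_l}$ vanishes, because $[b^{m_l-m_i}]G_{il}=0$. So \eqref{recN} is exactly the condition for \eqref{recG} to be solvable, and the solution is unique. Denote by $N(s)$ and $G$ the resulting upper triangular matrices.

Give $s^j_n$ the weight $n$. By induction, $[b^n]G_{ij}$ and $N_{ij}$ are homogeneous polynomials in $s$ of weights $n$ and $m_j-m_i$. In particular $G_0:=G(0)$ does not depend on $s$. If $m_i=m_j$, then $N_{ij}=G_{i+1,j}(0)$ is $1$ for $j=i+1$ and $0$ otherwise. Hence $N(s)\in\cN$. We put
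$$w_0:=G_0^{-1}v_k .$$

\begin{prop}\label{model}
The vector $w_0$ is cyclic for $R$, and more precisely
\begin{equation}\label{w0}
(R-m_{j+1})\cdots(R-m_k)\,w_0=G_0^{-1}v_j\qquad(1\le j\le k).
\end{equation}
The fresco $E(s)$ is isomorphic to $\A\varphi\subset M_{N(s)}$, where $\varphi:=G^{-1}v_k$.
\end{prop}

\parag{Proof} In $E(s)^\sharp$ put $\varepsilon_k:=S_k^{-1}[1]$ and $\varepsilon_{j-1}:=S_{j-1}^{-1}(\nabla-m_j)\varepsilon_j$. By \eqref{P} we have $(\nabla-m_1)\varepsilon_1=0$. So the $\varepsilon_j$ form a basis of $E(s)^\sharp$ in which $\nabla=\delta+A$, with $A:=D+\sum_{j<k}S_je_{j,j+1}$. The equations \eqref{recG} say that
\begin{equation}\label{gauge}
\delta G+AG=G\,(D+N(b)).
\end{equation}
Thus the basis $(\varepsilon_1,\dots,\varepsilon_k)G$ identifies $E(s)^\sharp$ with $M_{N(s)}$, and the generator $\varepsilon_k$ of $E(s)$ with $\varphi$. At $b=0$ we get $A_0G_0=G_0R$, where $A_0:=A(0)$. Since $(A_0-m_j)v_j=v_{j-1}$, this gives \eqref{w0}. \fin

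When there are multiple exponents the map $s\mapsto N(s)$ need not be surjective. The next proposition nevertheless reduces all questions on strata to questions on $\cN$.

\begin{prop}\label{fibration}
After a polynomial change of finitely many coordinates at the source, the map
$$\Phi:U\times\cP\to\cN,\qquad(g,s)\mapsto gN(s)g^{-1},$$
is a coordinate projection. Hence a $U$-stable subset $Z\subset\cN$ is non empty, locally closed, smooth, irreducible or of codimension $c$ if and only if $N^{-1}(Z)$ is so. Moreover $N^{-1}(\overline Z)$ is the closure of $N^{-1}(Z)$.
\end{prop}

\parag{Proof} Give the weight $n$ to the coordinates of $\fu_n$, in $U$ and in $\cN$. The component of weight $n\ge1$ of $\Phi$ is a linear function of the variables of weight $n$, plus a polynomial in the variables of lower weight. It suffices to show that this linear function is onto $\fu_n$. Completing it to a system of linear coordinates in each weight then gives a triangular automorphism as required.

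Let $\fn$ be the space of strictly upper triangular matrices and $\fn_1$ the span of the $e_{j,j+1}$. For $j\ge i+2$ we have
$$(n+\ad A_0)e_{i+1,j}=e_{ij}+(n+m_{i+1}-m_j)e_{i+1,j}-e_{i+1,j+1},$$
where the last term is absent if $j=k$. By descending induction on $i$ we get $\fn=\fn_1+(n+\ad A_0)\fn$. Conjugation by $G_0$ gives $\fn=G_0^{-1}\fn_1G_0+(n+\ad R)\fn$.

Let $\pi:\fn\to\fu_n$ be the projection along the other eigenspaces of $\ad D$. It commutes with $\ad R$, and $n+\ad R=\ad J$ on $\fu_n$. Therefore
\begin{equation}\label{span}
\fu_n=\pi(G_0^{-1}\fn_1G_0)+[J,\fu_n].
\end{equation}
Now differentiate \eqref{gauge} at $s=0$ in a direction of weight $n$. The variation of $A$ is $b^nX$, with $X\in\fn_1$ arbitrary, and that of $G$ is $b^nG_0Y$ for some $Y\in\fn$. The variation of $N$ is then $G_0^{-1}XG_0+(n+\ad R)Y$. It lies in $\fu_n$, so it equals $\pi(G_0^{-1}XG_0)+[J,\pi Y]$. The directions of $U$ contribute $[J,\fu_n]$, and \eqref{span} gives the surjectivity.

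The last assertions follow from $\Phi^{-1}(Z)=U\times N^{-1}(Z)$. \fin

\subsection{Classification.}

Let $V_n$ be spanned by the $R^jw_0$ with $j\le n$, and $C_n$ by those with $n<j<k$, so that $H=V_n\oplus C_n$. Consider the affine space
$$\cW:=\Big\{w=w_0+\sum_{n=1}^{k-2}b^nw_n\ :\ w_n\in C_n\Big\},\qquad\dim\cW=\binom{k-1}2,$$
and put $E(N,w):=\A w\subset M_N$.

\begin{thm}\label{classif}
The conjugation action of $U$ on $\cN$ lifts to a polynomial action on $\cN\times\cW$ with the following properties.
\begin{enumerate}[i)]
\item The map $(N,w)\mapsto E(N,w)$ induces a bijection $(\cN\times\cW)/U\to\F$, under which the class of $E(s)$ has a representative with first component $N(s)$.
\item The polynomial functions on $\F$ are the $U$-invariant polynomials on $\cN\times\cW$.
\item If all the positive integers of the form $m_j-m_i$ are at least $k-1$, then $U$ does not move $w$, and $\F\simeq(\cN/U)\times\cW$.
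\end{enumerate}
\end{thm}

\parag{Proof} Let $\varphi\in M_N$ with $\varphi(0)=w_0$. We claim that $\A\varphi$ contains exactly one element $w$ of $\cW$. For $n=1,\dots,k-2$ in turn, subtract from $\varphi$ an element $b^nq_n(\nabla)\varphi$ with $\deg q_n\le n$, so as to bring the coefficient of $b^n$ into $C_n$. Then discard the terms in $b^{k-1}M_N$. By Lemma \ref{lattice} i) the result $w$ lies in $\A\varphi$, and it depends polynomially on $N$ and $\varphi$. The difference of two such elements would have its first non zero coefficient in $V_n\cap C_n=0$, so $w$ is unique. Finally $\A w=\A\varphi$, since both have codimension $\binom k2$. We call $w$ the {\em normalization} of $\varphi$.

Define $g\cdot(N,w):=(gNg^{-1},w')$, where $w'$ is the normalization of $g(b)w$ in $M_{gNg^{-1}}$. Thus $g(b)$ maps $E(N,w)$ isomorphically onto $E(gNg^{-1},w')$, and by the uniqueness of normalizations this is an action.

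Proposition \ref{model} gives a polynomial map $s\mapsto(N(s),w(s))$ with $E(s)\simeq E(N(s),w(s))$. So the map in i) is onto. An isomorphism $E(N,w)\to E(N',w')$ extends to the saturations, hence is of the form $g(b)$ with $gN=N'g$. The component $g_0\in\fu_0$ of $g$ commutes with $D$ and $J$. It preserves the line $\C w_0$, which is the image of both frescos modulo $b$. As $w_0$ is cyclic for $R$, $g_0$ is a non zero scalar. After dividing by it we have $g\in U$ and $g\cdot(N,w)=(N',w')$. This proves i).

For ii) it remains to find a polynomial map $(N,w)\mapsto s$ with $E(s)\simeq E(N,w)$. Put $\varphi_k:=w$. For $j=k,\dots,1$ let $S_j$ be the $j$-th coordinate of $\varphi_j$, and put $\varphi_{j-1}:=(\nabla-m_j)S_j^{-1}\varphi_j$. By descending induction and \eqref{w0}, $\varphi_j$ involves only $v_1,\dots,v_j$, and $\varphi_j(0)=G_0^{-1}v_j$. So $S_j(0)=1$, and the coefficients of $S_j$ are polynomials in $(N,w)$. The equality $\varphi_0=0$ means $P(s)w=0$. Hence $E(N,w)$ is a quotient of $E(s)$ of the same rank, and the two are isomorphic.

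In case iii) we have $g(b)w\equiv w$ modulo $b^{k-1}M_{gNg^{-1}}$, so $w'=w$. \fin

\subsection{Changes of variable.}

A change of variable is a series $\theta\in a\C[[a]]$ with $\theta'(0)\ne0$; it is unimodular if $\theta'(0)=1$. The module $\theta_*E$ is the space $E$ on which $a$ and $b$ act by $\theta(a)$ and $b\,\theta'(a)$ [B.11]. Let $\cW'\subset\cW$ be defined by $w_n\in C_{n+1}$ for all $n\ge1$. It has dimension $\binom{k-2}2$.

\begin{thm}\label{change}
\begin{enumerate}[i)]
\item If $\theta=\chi a$ with $\chi\in\C^*$, then $\theta_*E(N,w)$ is obtained by multiplying $N_{ij}$ by $\chi^{m_i-m_j}$ and $w_n$ by $\chi^{-n}$. In particular $N$ is conjugated by a diagonal matrix.
\item If $\theta$ is unimodular, then $\theta_*E(N,w)\simeq E(N,w')$ for some $w'\in\cW$, with the same $N$.
\item The classes of $\F$ modulo unimodular changes of variable are the orbits of an action of $U$ on $\cN\times\cW'$ which lifts the conjugation.
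\end{enumerate}
\end{thm}

\parag{Proof} In i) the operator $\nabla$ is unchanged and $b$ is replaced by $\chi b$, which gives the assertion.

Consider the algebra of formal sums $\sum c_n(a)\partial^n$ with $\mathrm{val}(c_n)-n\to+\infty$, where $[\partial,a]=1$. It acts faithfully on $\C[[a]]$. It also acts on $M_N[b^{-1}]$ by $\partial:=b^{-1}$, because $[b^{-1},a]=1$ and $a\,b^lM_N\subset b^{l+1}M_N$ for all $l\in\Z$. For $\theta$ unimodular it contains
$$\tau_\theta:=\sum_{n\ge0}\frac{(\theta(a)-a)^n}{n!}\,\partial^n,$$
which acts on $\C[[a]]$ by $c\mapsto c\circ\theta$. So the $\tau_\theta$ form a group $\Gamma$, and $\tau_\theta a=\theta(a)\tau_\theta$, $\partial\tau_\theta=\theta'(a)\tau_\theta\partial$. On $M_N[b^{-1}]$ the last identity reads $\tau_\theta b=b\,\theta'(a)\tau_\theta$. Moreover $(\tau_\theta-1)b^lM_N\subset b^{l+1}M_N$.

Hence $\tau_\theta$ is an isomorphism $M_N\to\theta_*M_N$, and $\theta_*E(N,w)\simeq\tau_\theta^{-1}E(N,w)\subset M_N$. This sub-module has codimension $\binom k2$ and contains $\tau_\theta^{-1}w$, whose constant term is $w_0$. So it is $E(N,w')$, where $w'$ is the normalization of $\tau_\theta^{-1}w$. This proves ii).

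We have obtained an action of $\Gamma$ on $\cN\times\cW$. It commutes with that of $U$, because $g(b)$ commutes with $a$ and $b^{\pm1}$. Let $\theta=a+ca^{n+1}+\cdots$ with $n\ge1$. Then
$$\tau_\theta^{-1}w\equiv w-c\,a^{n+1}b^{-1}w\pmod{b^{n+1}M_N},$$
and $a^{n+1}b^{-1}=b^n(\nabla+n-1)\cdots\nabla(\nabla-1)$. If $n\le k-2$, it follows that $w_l'=w_l$ for $l<n$ and $w'_n=w_n-cR^{n+1}w_0$. If $n\ge k-1$, then $w'=w$. Treating $n=1,\dots,k-2$ in turn, we see that each $\Gamma$-orbit meets $\cN\times\cW'$ in exactly one point. This gives iii). \fin

\subsection{A characterization of the semi-simple filtration.}

Given a J-H.\ sequence with exponents $\rho_1,\dots,\rho_k$, order $[1,k]$ by declaring $i\prec j$ when $i<j$ and $\rho_i\preceq\rho_j$. When the exponents are congruent modulo $\Z$, the antichains are the strictly decreasing subsequences of $(\rho_j)$. Barlet's criterion [B.13, Proposition 2.5.3] says that $E$ is then semi-simple if and only if $[1,k]$ is an antichain for some J-H.\ sequence.

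\begin{thm}\label{JH}
For every fresco $E$ and every $h\ge1$, the rank of $S_h(E)$ is the maximum, over all J-H.\ sequences of $E$, of the size of a union of $h$ antichains.
\end{thm}

\parag{Proof} Let $(E_{K_j})$ be a J-H.\ sequence. By Lemma \ref{lattice} iii) we can choose $x_j\in(K_j\cap H_{\rho_j})\setminus K_{j-1}$, and the $x_i$ with $i\prec j$ form a basis of $K_{j-1}\cap H_{\rho_j}$. This space contains $Nx_j$.

Let $Y$ be a union of $h$ antichains. Let $Y_1$ be the set of its maximal elements, $Y_2$ that of $Y\setminus Y_1$, and so on; then $Y=Y_1\sqcup\dots\sqcup Y_h$. Let $I_l$ be the lower set generated by $Y_l$, with $I_{h+1}:=\emptyset$, and let $X_l$ be spanned by the $x_i$, $i\in I_l$. We have $I_{l+1}\subset I_l\setminus Y_l$, and $N$ maps $X_l$ into the span of the $x_i$, $i\in I_l\setminus Y_l$. Impose on $x\in X_1$ successively the conditions $N^lx\in X_{l+1}$ for $l=1,\dots,h$. The $l$-th one amounts to at most $|I_l|-|Y_l|-|I_{l+1}|$ linear equations. Hence
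$$\rk S_h(E)=\dim\ker N^h\ge|I_1|-\sum_{l=1}^h(|I_l|-|Y_l|-|I_{l+1}|)=|Y|.$$
Conversely, each $S_l(E)/S_{l-1}(E)$ is a semi-simple fresco. Its exponents are distinct, and it has a J-H.\ sequence in which they appear in any prescribed order [B.13, section 2.5]. Choose the decreasing order for each $l$. In the resulting J-H.\ sequence of $E$, the first $\rk S_h(E)$ indices form a union of $h$ antichains. \fin

\section{Numerical criteria for the Jordan type.}

\subsection{The $\beta$-invariant.}

Recall that $\F_h$ consists of the classes for which all the quotients $F_{i+h}(E)/F_i(E)$ are semi-simple. Lemma \ref{lattice} and Proposition \ref{fibration} give at once the following description.

\begin{cor}\label{Fh}
The inverse image of $\F_h$ in $\cP$ is defined by $N_{ij}(s)=0$ for $0<j-i<h$. If two exponents are equal, $\F_h$ is empty for $h\ge2$. Otherwise it is smooth and irreducible, and its codimension is the number of pairs $i<j<i+h$ with $m_i\preceq m_j$.
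\end{cor}

In the rest of this paragraph $k\ge3$, and the exponents are distinct and congruent modulo $\Z$; so $J=0$ and $\cN=\fn$. Barlet's invariant $\beta:\F_{k-1}\to\C$ vanishes exactly on $\F_k$. Elsewhere it equals the parameter of any normal sub-module of rank $2$ which is not semi-simple [B.13, Propositions 3.2.4 and 3.2.6]. The parameter of a fresco of rank $2$ with $m_2-m_1=p\in\mathbb N^*$ is $s^1_p$, that is $N_{12}$.

\begin{prop}\label{beta}
On $\F_{k-1}$ we have $\beta=\kappa\,N_{1k}$ with $\kappa:=\prod_{j=2}^{k-1}(m_k-m_j)$. Explicitly, with $s^j_0:=1$,
$$\beta=\kappa\sum_{n_1+\dots+n_{k-1}=m_k-m_1}\ \frac{s^1_{n_1}\cdots s^{k-1}_{n_{k-1}}}{\prod_{j=2}^{k-1}(m_k-m_j-n_j-\dots-n_{k-1})},$$
where the terms with a zero denominator are omitted.
\end{prop}

\parag{Proof} Here $N=N_{1k}e_{1k}$, and we may assume $N_{1k}\ne0$. Write $E=\A\varphi$ with $\varphi(0)=w_0$, and let $K$ be spanned by $v_1$ and $v_k$. There is a monic polynomial $Q$ of degree $k-2$ in $\nabla$, with coefficients in $\C[[b]]$, such that $\psi:=Q\varphi\in M_K$. Modulo $b$ it is $\prod_{1<j<k}(\nabla-m_j)$. In the basis of $E$ given by Lemma \ref{lattice} i) we may replace the last two elements by $b^{k-2}\psi$ and $b^{k-1}\nabla\psi$. Hence $E_K=b^{k-2}\A\psi$. The factor $b^{k-2}$ shifts the exponents and does not change the parameter.

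By \eqref{w0}, the $j$-th coordinate of $w_0$ is $\prod_{l>j}(m_j-m_l)^{-1}$. So $\psi(0)=(m_1-m_k)^{-1}v_1+\kappa v_k$. In the basis $(v_1,\kappa v_k)$ this is the vector $w_0$ of the rank $2$ theory with exponents $m_1,m_k$, and the monodromy matrix is $\kappa N_{1k}e_{12}$. Thus $\beta=\kappa N_{1k}$.

For $j\ge2$, \eqref{recG} reduces to $(m_k-m_j-\delta)G_{jk}=S_jG_{j+1,k}$, with $[b^{m_k-m_j}]G_{jk}=0$. Iterating and using \eqref{recN} gives the formula. \fin

For $k=3$ this is the formula which follows Lemma 3.2.5 of [B.13].

\begin{prop}\label{noext}
For each $w\in\cW$, every polynomial function on $\F$ takes the same value on the semi-simple fresco $E(0,w)$ and on the non semi-simple fresco $E(e_{1k},w)$. In particular $\beta$ does not extend to a polynomial on $\F$, and $\F_k$ is not the common zero set of any family of polynomials on $\F$.
\end{prop}

\parag{Proof} Let $X:=xe_{1,k-1}+ye_{2k}$. Its components lie in the $\fu_n$ with $n\ge k-2$. As $V_{k-2}$ is a hyperplane, we can choose $(x,y)\ne(0,0)$ so that the component of $X$ in $\fu_{k-2}$ maps $w_0$ into $V_{k-2}$. By Lemma \ref{lattice} i), $X(b)w$ then belongs to $E(N',w)$ for every $N'$. So $g:=1+tX$ acts by $g\cdot(N,w)=(gNg^{-1},w)$.

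Put $Y:=e_{k-1,k}$ if $x\ne0$, and $Y:=e_{12}$ otherwise. Then $[X,Y]=ce_{1k}$ with $c\ne0$, and $gYg^{-1}=Y+tce_{1k}$. Taking $t=1/(c\epsilon)$, we see that $(\epsilon Y,w)$ and $(\epsilon Y+e_{1k},w)$ are in the same orbit for every $\epsilon\ne0$. Let $\epsilon\to0$ and apply Theorem \ref{classif} ii). \fin

\parag{Remarks} 1. The word ``algebraic'' in [B.13, Theorem 3.2.8] therefore cannot have the meaning of Definition 3.1.4 of that paper, which asks for polynomials defined on all of $\F$. What its proof gives is that $\F_h$ is cut out in $\F_{h-1}$ by polynomials on $\F_{h-1}$.

2. The example of [B.13, section 2.6] has $k=4$, $S_2=S_3=S_4=1$ and $S_1=1+\alpha b^{m_3-m_1}+\gamma b^{m_4-m_1}$ with $\alpha\gamma\ne0$. Formula \eqref{recN} gives
$$N=\frac{\alpha}{m_3-m_2}\,e_{13}+\frac{\gamma}{(m_4-m_2)(m_4-m_3)}\,e_{14}.$$
So the semi-simple part has rank $3$, and not $2$ as stated there. The condition used there to force two constants to vanish is a single linear equation.

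\subsection{Tableaux and triangular matrices.}

The exponents are again arbitrary. A {\bf tableau} consists of one Young diagram for each class modulo $\Z$, filled with the exponents of this class, each used as many times as its multiplicity. The entries must increase weakly along the rows and strictly down the columns. Its shape $\mu$ is a family of partitions. We write $\mu'_h$ for the length of the $h$-th column, and put
$$n(\mu):=\sum_i(i-1)\mu_i=\sum_h\binom{\mu'_h}2,$$
summed over the family. The dominance order $\nu\le\mu$ is taken class by class. Let $d$ be the family of partitions formed by the multiplicities of the exponents. The number of tableaux of shape $\mu$ is the Kostka number $K_{\mu d}$ (a product over the classes), and it is non zero exactly when $\mu\ge d$ [M.95, chapter I].

\begin{lemma}\label{ext}
Let $H'=\bigoplus_i\C[t]/(t^{\nu_i})$ and $p\ge1$. For $\xi\in H'$ put $H(\xi):=(H'\oplus\C[t]y)/(t^py-\xi)$. The type of $H(\xi)$ is obtained by adding to $\nu$ one box in each of $p$ distinct columns.

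Conversely, let $\mu$ be a partition obtained by adding one box in each of the columns $j_1<\dots<j_p$. Put $q_c:=j_c-c$ and $Z(c,q):=t^cH'+\ker t^q$. Then $H(\xi)$ has type $\mu$ if and only if
$$\xi\in L:=\bigcap_{c=1}^pZ(c,q_c)\qquad\text{and}\qquad\xi\notin Z(c,q_c-1)\ \text{ whenever }q_c\ge1 .$$
The space $L$ has codimension $n(\mu)-n(\nu)$ in $H'$ and is contained in none of these $Z(c,q_c-1)$.
\end{lemma}

\parag{Proof} The number of boxes added in the first $j$ columns is
$$\dim H(\xi)/t^jH(\xi)-\dim H'/t^jH'=j-\ell,$$
where $\ell$ is the least integer such that $t^\ell$ kills $t^py-\xi$ in $H'/t^jH'\oplus\C[t]y/(t^jy)$. For $c\ge1$, this number is at least $c$ if and only if $c\le\min(p,j)$ and $t^{j-c}\xi\in t^jH'$. The last condition means $\xi\in Z(c,j-c)$. So the $c$-th added box lies in column $c+q$, where $q\ge0$ is minimal such that $\xi\in Z(c,q)$. This $q$ increases weakly with $c$, so the columns are distinct. The criterion for the type $\mu$ follows.

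The space $Z(c,q)$ is the sum of the ideals of the $\C[t]/(t^{\nu_i})$ generated by $t^{\min(c,\max(\nu_i-q,0))}$. Put $\gamma_i:=\#\{c:j_c\le\nu_i\}$. For $c\le\gamma_i$ we have $\nu_i-q_c\ge c$. For $c>\gamma_i$ we have $\nu_i-q_c\le\nu_i-q_{\gamma_i+1}\le\gamma_i$. Hence $L$ is the sum of the ideals generated by the $t^{\gamma_i}$, and its codimension is
$$\sum_i\gamma_i=\sum_c\nu'_{j_c}=n(\mu)-n(\nu).$$
Finally suppose $q_c\ge1$, and let $c_0\le c$ be the least index with $q_{c_0}=q_c$. The column $j:=j_{c_0}-1\ge1$ receives no box, so $\nu'_j=\mu'_j\ge\mu'_{j+1}>\nu'_{j+1}$. Thus $\nu$ has a part $\nu_i=j$. For this $i$ we have $\gamma_i=c_0-1$, whereas the $i$-th component of $Z(c,q_c-1)$ is generated by $t^{c_0}$, and $c_0\le\nu_i$. So $L\not\subset Z(c,q_c-1)$. \fin

For $N\in\cN$ let $\mu(m)$ be the Jordan type of $N$ on $H_m$. Write $m$ in the boxes of $\mu(m)$ which are not in $\mu(m-1)$. The quotient $H_m/H_{m-1}$ is zero or a single Jordan block, so by Lemma \ref{ext} the result is a tableau $T(N)$. Let $\cN_T$ be the set of $N$ with tableau $T$, and $\cN^\mu$ the set of $N$ with Jordan type $\mu$. These sets are stable under conjugation by $U$ and by diagonal matrices which multiply $N_{ij}$ by $\chi^{m_i-m_j}$.

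\begin{prop}\label{loci}
For every tableau $T$ of shape $\mu$, the set $\cN_T$ is non empty, locally closed, smooth and irreducible, of codimension $n(\mu)$ in $\cN$.
\end{prop}

\parag{Proof} As $\cN$ is a product over the classes modulo $\Z$, we may assume that there is only one class. We use induction on the number of distinct exponents. If there is one, $\cN$ is a point and $T$ is a row. Otherwise let $m$ be the largest exponent and $p$ its multiplicity, and put $H':=H_{m-1}$. Write
$$N=\begin{pmatrix}N'&X\\0&J_p\end{pmatrix},$$
where $J_p$ is a Jordan block and $X$ is arbitrary. With $t$ acting by $N$, we have $H=H(\xi)$ for $\xi:=N^pv_k$. For fixed $N'$ the map
$$X\mapsto\xi=\sum_{l=0}^{p-1}N'^{\,p-1-l}XJ_p^{\,l}v_k\in H'$$
is linear, and its last term shows that it is surjective.

Let $T'$, of shape $\nu$, be obtained by deleting the entries $m$ from $T$. By induction the matrices $N'$ with tableau $T'$ form a smooth irreducible variety of codimension $n(\nu)$. On this variety the dimensions of the spaces $Z(c,q)$ and of their intersections are constant, since they depend only on $\nu$. So these spaces form vector bundles. By Lemma \ref{ext}, $\cN_T$ is a non empty open subset of a sub-bundle of corank $n(\mu)-n(\nu)$ of the trivial bundle of all $X$. \fin

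\begin{prop}\label{closure}
If $\mu\ge d$, the closure of $\cN^\mu$ is $\bigcup_{\nu\le\mu}\cN^\nu$.
\end{prop}

\parag{Proof} The union is closed, being defined by upper bounds on the ranks of the powers of $N$ on each $H^{[m]}$. To prove density we may assume that there is one class. Let $d_1,\dots,d_r$ be the multiplicities of the successive exponents, and $y_i$ the last basis vector of the $i$-th block of $J$. Let $\mathcal C\subset\cN$ be the set of $N$ such that $N^ly_i=J^ly_i$ for all $i$ and all $l<d_i$. For any $N\in\cN$, the map $g:J^ly_i\mapsto N^ly_i$ $(l<d_i)$ is in $U$, and $g^{-1}Ng\in\mathcal C$. So it is enough to prove density inside $\mathcal C$.

An element of $\mathcal C$ is given by relations $N^{d_j}y_j=\sum_{i<j}c_{ij}(N)y_i$, with arbitrary polynomials $c_{ij}$ of degree $<d_i$. Let $\Lambda_N$ be the lattice in $\Lambda_0:=\bigoplus\C[[t]]y_i$ spanned by the $t^{d_j}y_j-\sum_{i<j}c_{ij}(t)y_i$. Then $\Lambda_0/\Lambda_N\simeq(H,N)$.

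In the affine Grassmannian of $GL_r$, let $\mathrm S$ be the orbit of $\bigoplus t^{d_i}\C[[t]]y_i$ under the upper unitriangular matrices over $\C((t))$. By the Hermite normal form, $N\mapsto\Lambda_N$ is a bijection from $\mathcal C$ onto the set of lattices of $\mathrm S$ contained in $\Lambda_0$. It is an isomorphism of varieties: all these lattices have the common complement spanned by the $t^ly_i$, $l<d_i$, and the coefficients of the $c_{ij}$ are among the corresponding Grassmann coordinates.

Since $\mu\ge d$, the partition $\mu$ has at most $r$ parts. The Schubert variety $\overline{\mathrm{Gr}^\mu}$ consists of the lattices $\Lambda\subset\Lambda_0$ such that $\Lambda_0/\Lambda$ has type $\le\mu$. So the elements of $\mathcal C$ of type $\le\mu$ correspond to $\mathrm S\cap\overline{\mathrm{Gr}^\mu}$. By [M.V.07, Theorem 3.2], such an intersection, when it is not empty, has {\em pure} dimension
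$$\sum_{i=1}^r\Big(\frac{r+1}2-i\Big)(\mu_i+d_i).$$
This number decreases strictly when $\mu$ is replaced by $\nu<\mu$. Hence the points of type exactly $\mu$ are dense in it. \fin

\subsection{The stratification.}

\begin{thm}\label{main}
Fix the fundamental invariants $\lambda_1,\dots,\lambda_k$ of any fresco.
\begin{enumerate}[i)]
\item For each $[E]\in\F(\lambda_1,\dots,\lambda_k)$ there is a unique tableau $T(E)$ whose $h$-th columns contain exactly the opposites of the roots of $B^h_E$, for every $h$. Its shape is the Jordan type of the monodromy. We have $T(E(s))=T(N(s))$, where $N(s)$ is given by \eqref{recN} and \eqref{recG}.
\item Every tableau occurs. If $T$ has shape $\mu$, the set $\F_T$ of classes with tableau $T$ is locally closed, smooth and irreducible, of codimension $n(\mu)$. It is defined by prescribing the ranks of the powers of $N(s)$ on the spaces $H_m$.
\item The set $\F^\mu$ of classes of Jordan type $\mu$ is non empty if and only if $\mu\ge d$. Its closure is then $\bigcup_{\nu\le\mu}\F^\nu$. This closure has pure codimension $n(\mu)$ and has exactly $K_{\mu d}$ irreducible components, namely the closures of the $\F_T$ with $T$ of shape $\mu$.
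\item Each $\F_T$ is invariant by all changes of variable.
\end{enumerate}
\end{thm}

\parag{Proof} Let $E=E(s)$ and $N=N(s)$. By Proposition \ref{model} and Lemma \ref{dict} we have $S_h(E^\sharp)=M_{\ker N^h}$. Modulo $b$, the quotient $M_{\ker N^h}/M_{\ker N^{h-1}}$ is a sub-quotient of the cyclic module $(H,R)$. So $B_E^h$ is the characteristic polynomial of $-\nabla$ on it. Now
$$\dim(\ker N^h\cap H_m)-\dim(\ker N^{h-1}\cap H_m)=\mu(m)'_h .$$
By Lemma \ref{dict} ii), the multiplicity of $-m$ in $B^h_E$ is therefore $\mu(m)'_h-\mu(m-1)'_h$. This is the number of entries $m$ in the $h$-th column of $T(N)$. A tableau is determined by the entries of its columns, so i) follows.

The inverse images of $\F_T$ and $\F^\mu$ in $\cP$ are thus $N^{-1}(\cN_T)$ and $N^{-1}(\cN^\mu)$. Assertion ii) follows from Propositions \ref{loci} and \ref{fibration}. The set $\F^\mu$ is the disjoint union of the $K_{\mu d}$ irreducible sets $\F_T$ of shape $\mu$, which all have the same codimension. With Propositions \ref{closure} and \ref{fibration} this gives iii). Every change of variable is composed of a linear one and a unimodular one, so iv) follows from Theorem \ref{change}. \fin

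\parag{Example} Let $k=3$ and $m_1<m_2<m_3$ be congruent modulo $\Z$. There are four strata. In the table, tableaux are written row by row.
$$\begin{array}{c|c|c|c}
T&\text{conditions}&B^1_E&\text{codimension}\\\hline
m_1m_2m_3&N_{12}N_{23}\ne0&x+m_1&0\\
m_1m_2\,/\,m_3&N_{12}\ne0,\ N_{23}=0&(x+m_1)(x+m_3)&1\\
m_1m_3\,/\,m_2&N_{12}=0,\ N\ne0&(x+m_1)(x+m_2)&1\\
m_1\,/\,m_2\,/\,m_3&N=0&B_E&3
\end{array}$$
In any rank, for distinct congruent exponents, the semi-simple locus corresponds to the one-column tableau and has codimension $\binom k2$. We do not determine the inclusions between the closures of the individual $\F_T$. By Proposition \ref{fibration} this question contains the problem of the inclusion order on orbital varieties.

\subsection{Realization by vanishing periods.}

Let $f:(\C^{n+1},0)\to(\C,0)$ have an isolated singularity, and let $E_f$ be the $b$-adic completion of its Brieskorn lattice. Each element of $E_f$ is a series $\sum_{m>0}x_m$, where $x_m$ lies in the generalized eigenspace $C^m\subset E_f[b^{-1}]$ of $\nabla$ for the eigenvalue $m$. We use the following known results; see [S.S.85] and [S.89] for the first three.
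\begin{enumerate}[(a)]
\item The space $C^m$ is identified with the generalized eigenspace of the monodromy for $e^{-2i\pi m}$, and $\nabla-m$ with a non zero multiple of the logarithm of the unipotent part. For $m>n$, $C^m$ is contained in the Brieskorn lattice.
\item The leading terms in $C^m$ of the elements of $E_f$ lie in $F^{n+1-\lceil m\rceil}C^m$, where $F$ is Steenbrink's Hodge filtration and $F^{n+1}=0$. The logarithm of the unipotent part is a morphism of mixed Hodge structures of type $(-1,-1)$.
\item (Thom-Sebastiani) For $q\ge2$, the map $\omega\mapsto\omega\wedge dy$ embeds $E_f\otimes E_{1/q}$ in $E_{f+y^q}$.
\item ([M.T.14, Theorem 1.1]) Let $f$ be convenient and non degenerate for its Newton polyhedron, and let $\zeta\ne1$. The number of Jordan blocks of size $n+1$ for the eigenvalue $\zeta$ is the number of vertices of the polyhedron in the open orthant whose lattice distance $e$ to the origin satisfies $\zeta^e=1$.
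\end{enumerate}

\begin{thm}\label{real}
\begin{enumerate}[i)]
\item Suppose that $m_j>k-1$ for all $j$. There is a germ $f$ on $(\C^{k+1},0)$, with an isolated singularity, such that every class in $\F$ is that of $\A[\omega]\subset E_f$ for some holomorphic $(k+1)$-form $\omega$. In particular every stratum $\F_T$ is met by such a fresco.
\item Suppose that the exponents are distinct and congruent modulo $\Z$, and that $m_1\le k-1$. Then no fresco whose tableau is a single row embeds in any $E_f$, in any dimension.
\end{enumerate}
\end{thm}

\parag{Proof} i) Choose $q\ge2$ so large that the numbers $m_j-1/q$ are non integral and greater than $k-1$. Let $r$ be a common denominator for them. Take a convenient Newton polyhedron in $\mathbb R^k$ with at least $k$ vertices in the open orthant, and dilate it by $r$. Let $g$ be a non degenerate polynomial with the dilated polyhedron. By (d), the monodromy of $g$ has at least $k$ Jordan blocks of size $k$ for each $r$-th root of unity other than $1$.

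So, for any $N\in\cN$ and one representative $m$ of each class of exponents, there is an embedding $\iota$ of $(H^{[m]},N)$ in $(C^{m-1/q},\nabla-m+1/q)$. By \eqref{eigen}, the rule $x\langle m+l\rangle\mapsto b^l\iota(x)$ embeds $M_N\otimes E_{-1/q}$ in $E_g[b^{-1}]$. Only eigenvalues greater than $k-1$ occur in the image, so the image lies in $E_g$ by (a). An element $w\in\cW$ is a finite sum of generalized eigenvectors, so its image is the class of a holomorphic form $\omega_1$. By (c), the form $\omega_1\wedge dy$ generates a fresco isomorphic to $E(N,w)$ in $E_{g+y^q}$. Theorem \ref{classif} concludes the proof of i).

ii) Suppose that $E(N,w)\subset E_f$, where $N$ has a single Jordan block. The leading term of $w$ is a non zero multiple of $v_1\langle m_1\rangle$, and $v_1\in N^{k-1}H$. By (b) we obtain a non zero element of $F^pC^{m_1}\cap(\nabla-m_1)^{k-1}C^{m_1}$, with $p=n+1-\lceil m_1\rceil\ge n+2-k$. Morphisms of mixed Hodge structures are strict, so this intersection is $(\nabla-m_1)^{k-1}F^{p+k-1}C^{m_1}$. It is zero because $p+k-1\ge n+1$, a contradiction. \fin

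\section*{Bibliography}

\begin{itemize}
\item{[B.93]} Barlet, D. {\it Th\'eorie des (a,b)-modules I}, in Complex Analysis and Geometry, Plenum Press (1993), p.~1-43.

\item{[B.09]} Barlet, D. {\it P\'eriodes \'evanescentes et (a,b)-modules monog\`enes}, Boll. U.M.I. (9) II (2009), p.~651-697.

\item{[B.11]} Barlet, D. {\it Construction of quasi-invariant holomorphic parameters for the Gauss-Manin connection of a holomorphic map to a curve}, arXiv:1203.5990.

\item{[B.13]} Barlet, D. {\it Asymptotics of a vanishing period: characterization of semi-simplicity}, arXiv:1301.7589.

\item{[B.23]} Barlet, D. {\it Generalized Brieskorn modules I: convergent (a,b)-modules}, arXiv:2307.04395.

\item{[B.24]} Barlet, D. {\it Some comments on my study of period-integrals}, arXiv:2403.13391.

\item{[B.26]} Barlet, D. {\it Generalized Brieskorn modules II: higher Bernstein polynomials and multiple poles}, J. Singul. 29 (2026), p.~66-99.

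\item{[B.D.K.21]} Bai, R., Dranowski, A. and Kamnitzer, J. {\it Computing fusion products of MV cycles using the Mirkovi\'c-Vybornov isomorphism}, arXiv:2106.07101.

\item{[D.19]} Dranowski, A. {\it Generalized orbital varieties for Mirkovi\'c-Vybornov slices as affinizations of Mirkovi\'c-Vilonen cycles}, arXiv:1905.08174.

\item{[F.G.06]} Frenkel, E. and Gaitsgory, D. {\it Local geometric Langlands correspondence and affine Kac-Moody algebras}, Progr. Math. 253, Birkh\"auser (2006), p.~69-260.

\item{[G.81]} Gansner, E. R. {\it Acyclic digraphs, Young tableaux and nilpotent matrices}, SIAM J. Alg. Disc. Meth. 2 (1981), p.~429-440.

\item{[L.61]} Levelt, A. H. M. {\it Hypergeometric functions II}, Indag. Math. 23 (1961), p.~373-385.

\item{[M.95]} Macdonald, I. G. {\it Symmetric functions and Hall polynomials}, second edition, Oxford University Press (1995).

\item{[M.T.14]} Matsui, Y. and Takeuchi, K. {\it Motivic Milnor fibers and Jordan normal forms of Milnor monodromies}, Publ. RIMS 50 (2014), p.~207-226.

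\item{[M.V.07]} Mirkovi\'c, I. and Vilonen, K. {\it Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007), p.~95-143.

\item{[S.89]} Saito, M. {\it On the structure of Brieskorn lattice}, Ann. Inst. Fourier 39 (1989), p.~27-72.

\item{[S.S.85]} Scherk, J. and Steenbrink, J. H. M. {\it On the mixed Hodge structure on the cohomology of the Milnor fibre}, Math. Ann. 271 (1985), p.~641-665.

\item{[Sp.76]} Spaltenstein, N. {\it The fixed point set of a unipotent transformation on the flag manifold}, Indag. Math. 38 (1976), p.~452-456.

\item{[St.88]} Steinberg, R. {\it An occurrence of the Robinson-Schensted correspondence}, J. Algebra 113 (1988), p.~523-528.
\end{itemize}

\end{document}
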